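# Sharp exponents and sharp speeds for preventing blow-up by stirring in a non-local semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+v\cdot\nabla u-\Delta u=|u|^p-\int|u|^p$ on $\mathbb T^N$, $N\ge2$, with incompressible $v$. We determine exactly the exponents $p$ for which every $L^q$ datum can be stirred into a global solution by a flow in $L^r_tL^\infty_x$. For $L^2$ data the range is $p\le1+4/N$ with bounded flows, and every $p>1$ with flows in $L^1_tL^\infty_x$. We also find, up to constants, the least speed that prevents blow-up for all data of a given size. For shear flows we replace the known smallness condition on the streamwise average by an optimal condition.

## 1. Introduction

On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, $N\ge 2$, consider
$$u_t+v\cdot\nabla u-\Delta u=\mathcal N(u):=|u|^p-\int_{\mathbb T^N}|u|^p,\qquad u(0)=u_0,\tag{1}$$
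where $\nabla\cdot v=0$ and $p>1$. (For $p=1$ the nonlinearity is globally Lipschitz and there is no blow-up.) The mean $\bar u=\int u_0$ is conserved. Throughout,
$$1<q<\infty,\qquad \beta=\frac{N(p-1)}q,$$
and a prime on an exponent denotes its Hölder conjugate.

### Previous results

For $v=0$, mean-zero data of negative energy blow up (El Soufi–Jazar–Monneau [EJM], Jazar–Kiwan [JK]). Following the work of Kiselev and Xu [KX] on chemotaxis, Feng, Hu, Xu and Zhang [FHXZ] proved two theorems for $u_0\in L^2$.

* If $N\in\{2,3\}$ and $p<1+2/N$, some bounded time-dependent flow makes the solution global.
* If $N=2$, $p<2$ and the $x_1$-average of $u_0$ is small, a strong shear flow with finitely many critical points of finite order makes the solution global.

The general theorem of Iyer, Xu and Zlatoš [IXZ] gives an a priori $L^2$ bound for $p<1+4/N$ when the dissipation time of $v$ is small; see [FHXZ, §3]. For the equation without drift and without the non-local term, the range of local solvability in $L^q$ is $\beta\le2$ (Weissler [W], Baras–Pierre [BP]).

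To our knowledge, no previous result uses a flow to cross the barrier $\beta=2$, or gives a lower bound on the speed needed to prevent blow-up in (1).

### Results

A *flow* is a divergence-free field $v$, locally bounded on $(0,\infty)\times\mathbb T^N$, with $\int_0^1\|v(t)\|_\infty dt<\infty$.

A *weak solution* on $[0,T)$ is a function $u\in C([0,T);L^1)\cap L^p_{\rm loc}([0,T)\times\mathbb T^N)$ with $u(0)=u_0$ that solves (1) in distributions for $t>0$. It is an *$L^q$-solution* if in addition $u\in C([0,T);L^q)$, $u$ is locally bounded for $t>0$, and $t\|u(t)\|_\infty^{p-1}\to0$ as $t\to0$. Such solutions are unique, and in the setting of [FHXZ] they agree with the mild solutions used there (§2).

**Theorem 1 (the exact range of exponents).** *Let $1\le r\le\infty$.*

*(a) Suppose $\beta\le2$ or $\beta<r'$. For every $u_0\in L^q$ there is a flow $v\in L^r(0,1;L^\infty)$, smooth for $t>0$ and bounded for $t\ge1$, for which (1) has a global $L^q$-solution. This solution converges exponentially to $\bar u$ in $L^\infty$. If $\beta\le2$, the flow can be taken smooth and bounded, and every bounded flow whose dissipation time is small enough, depending on $u_0$, works.*

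*(b) In all other cases there is a mean-zero $u_0\in L^q$ such that, for every flow $v\in L^r(0,1;L^\infty)$, problem (1) has no weak solution on any time interval.*

For $L^2$ data the exact range is therefore $p\le1+4/N$ when $r\ge2$, and $p<1+2r'/N$ when $r<2$. For $r=1$ it contains every $p>1$.

**Theorem 2 (the sharp speed).** *Let $\beta\le2$ and $\gamma=\min\{1,2-\beta\}$. There are positive constants $c,C,A_0$, depending only on $N,p,q$, such that the following hold for $A\ge A_0$.*

*(a) There is a smooth flow $v_A$ with $\|v_A\|_\infty\le A$, depending only on $A$ and $N$, for which every $u_0$ with $\|u_0\|_q^{p-1}\le cA^\gamma$ has a global $L^q$-solution. Moreover*
$$\|u(t)-\bar u\|_\infty\le C\|u_0\|_q\,e^{-cAt}\qquad(t\ge C/A).$$

*(b) There is a smooth mean-zero $u_0$ with $\|u_0\|_q^{p-1}\le CA^\gamma$ whose solution blows up in finite time for every flow with $\|v\|_\infty\le A$.*

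In particular, as $M\to\infty$, the least speed that handles all data with $\|u_0\|_2\le M$ is comparable to
$$M^{p-1}\quad\text{if }p\le1+\tfrac2N,\qquad\qquad M^{\frac{2(p-1)}{4-N(p-1)}}\quad\text{if }1+\tfrac2N\le p<1+\tfrac4N .$$
This holds whether or not the flow may depend on the datum. At $p=1+4/N$ each datum is handled by some bounded flow, but no finite speed handles a large ball.

For the last theorem write $x=(x_1,y)$ and $Pf=\int f\,dx_1$.

**Theorem 3 (shear flows).** *Let $\beta\le2$ and $u_0\in L^q$. Suppose every level set of $V\in L^\infty(\mathbb T^{N-1})$ has measure zero. Let $u^A$ be the maximal $L^q$-solution with $v=AV(y)e_1$, and let $w$ be the maximal $L^q$-solution with $v=0$ and datum $Pu_0$. Denote their lifespans by $T_A$ and $T_w$.*

*Then $\liminf_{A\to\infty}T_A\ge T_w$, and $u^A\to w$ locally uniformly on $(0,T_w)\times\mathbb T^N$. If $p|\bar u|^{p-1}\operatorname{sgn}\bar u<4\pi^2$, and $w$ is global and converges uniformly to $\bar u$, then $u^A$ is global and converges uniformly to $\bar u$ for all large $A$.*

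The last hypotheses hold when $\|Pu_0\|_q$ is small (§7), so Theorem 3 contains the shear theorem of [FHXZ]. For mean-zero data no weaker condition on $Pu_0$ can give the last conclusion, because $u^A=w$ when $u_0=Pu_0$.

The case $\beta\le2$ of Theorem 1(a) and Theorem 3 come from combining known tools. The main new results are Theorem 1(a) for $\beta>2$, the converse 1(b), and the matching bounds of Theorem 2. The hardest part is 2(b), since (1) has no comparison principle and the drift destroys the monotonicity of the energy.

## 2. Preliminaries

For $0<s\le t$, let $S_{s,t}$ be the solution operator of $\theta_t+v\cdot\nabla\theta=\Delta\theta$. Put $\Pi f=\int f$, and write $\|\cdot\|_{a\to b}$ for the norm from $L^a$ to $L^b$.

Since $v$ is bounded on $[s,t]$, the following facts are standard. The operator $S_{s,t}$ preserves positivity, constants and integrals, so it contracts every $L^a$. Distributional solutions in $C([s,t];L^1)$ with an integrable source are given by Duhamel's formula. Nash's argument [N] and interpolation give, with $C=C(N)$ independent of $v$,
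$$\|S_{s,t}\|_{1\to\infty}\le C\min\{1,t-s\}^{-N/2},\qquad \|S_{s,t}\|_{a\to b}\le\|S_{s,t}\|_{1\to\infty}^{1/a-1/b}\quad(a\le b).\tag{2}$$

For smooth $f$, Duhamel's formula gives
$$\|S_{s,t}f-f\|_\infty\le\int_s^t\big(\|\Delta f\|_\infty+\|v(t')\|_\infty\|\nabla f\|_\infty\big)dt' .$$
By density, $S_{0,t}=\lim_{s\to0}S_{s,t}$ exists strongly in $L^a$ for $a<\infty$. It is strongly continuous in $t\ge0$ and has the properties above. Weak solutions are thus characterized by
$$u(t)=S_{0,t}u_0+\int_0^tS_{s,t}\,\mathcal N(u(s))\,ds.\tag{3}$$
For $1\le a\le\infty$ we have
$$\|\mathcal N(u)-\mathcal N(\tilde u)\|_a\le2p\max\{\|u\|_\infty,\|\tilde u\|_\infty\}^{p-1}\|u-\tilde u\|_a.\tag{4}$$
Hence bounded data have unique bounded local solutions. These continue as long as they stay bounded, and depend continuously on the data in $L^\infty$, uniformly in $v$.

Fix
$$\sigma=\min\{p,q\},\qquad \alpha=\frac{\sigma-1}{p-1}\in(0,1].$$
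Taking the supremum of $t^{-\alpha}d(t)$ shows that, on any interval $(0,T]$,
$$0\le d(t)\le Ct^\alpha\quad\text{and}\quad d(t)\le\frac\alpha2\int_0^t\frac{d(s)}s\,ds\qquad\Longrightarrow\qquad d=0.\tag{5}$$

*Uniqueness.* An $L^q$-solution satisfies $\|u\|_p^p\le\|u\|_\infty^{p-\sigma}\|u\|_\sigma^\sigma\le Ct^{\alpha-1}$ for small $t$. By (3) and (4), the $L^1$ distance between two such solutions with the same datum satisfies the hypotheses of (5) for small $t$. So they agree for small $t$, and then for all $t$.

If $p<1+2/N$, weak solutions are even unique in $C([0,T);L^2)$. Indeed, $\mathcal N:L^2\to L^{2/p}$ is locally Lipschitz, and $\|S_{s,t}\|_{2/p\to2}$ is integrable in $s$. This identifies our solutions with those of [FHXZ].

We also use the following result.

**Wei's theorem** [Wei, Theorem 1.3]. *If $H$ is m-accretive on a Hilbert space, then $\|e^{-tH}\|\le e^{\pi/2-t\Psi(H)}$ for $t\ge0$, where*
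$$\Psi(H)=\inf\{\|(H-i\mu)f\|:\ \mu\in\mathbb R,\ f\in D(H),\ \|f\|=1\}.$$

## 3. Flows that spread mass at the maximal rate

We construct a flow of speed $\ell/\tau$ that spreads a point mass over a length of order $\ell$ in time $\tau$. The mechanism is Taylor dispersion [T, CG], in shears of wavelength about $\sqrt\tau$. Hess-Childs and Rowan [HR] obtain mixing in the advective time on $\mathbb T^2$ by a different construction. Their idea of proceeding from small to large scales also appears in §4.

**Lemma 4.** *Let $H_\xi=-\partial_z^2+i\xi\sin z$ on $L^2(\mathbb R/2\pi k\mathbb Z)$, where $k\in\mathbb N$ and $\xi\ne0$. Then $\|e^{-tH_\xi}\|\le Ce^{-c|\xi|^{2/5}}$ for $t\ge1$, with absolute constants.*

*Proof.* Let $\|f\|=1$ and $\mu\in\mathbb R$. Put $a(z)=\sin z-\mu$, $g=-f''+i\xi af$ and $B=\max\{1,\|g\|\}$. The real part of $\langle g,f\rangle$ gives $\|f'\|^2\le B$. The imaginary part of $\langle g,af\rangle$ gives $|\xi|\|af\|^2\le B\|af\|+\sqrt B$. Hence
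$$\|af\|^2\le B^2\xi^{-2}+2\sqrt B\,|\xi|^{-1}.$$

In each interval $J$ of length $2\pi$, the set $\{|a|<\delta\}$ has measure at most $C\sqrt\delta$, and $\sup_J|f|^2\le\int_J(|f|^2+2|f||f'|)$. Summing over $k$ such intervals gives $\int_{\{|a|<\delta\}}|f|^2\le C\sqrt{\delta B}$. This is at most $1/2$ for $\delta=c/B$, so
$$\tfrac12\le\delta^{-2}\|af\|^2\le C\big(B^5\xi^{-2}+B^{5/2}|\xi|^{-1}\big).$$
Thus $B\ge c|\xi|^{2/5}$, and $\Psi(H_\xi)\ge c|\xi|^{2/5}-1$. Apply Wei's theorem at $t=1$ and use contractivity. ∎

**Proposition 5.** *There is $C_0=C_0(N)$ with the following property. For $0<\tau\le1$ and $\ell>0$ there is a smooth flow, supported in $0<t<\tau$, with $\|v\|_\infty\le\ell/\tau$ and*
$$\|S_{0,\tau}-\Pi\|_{1\to\infty}\le(1+C_0/\ell)^N-1 .$$

We call any time translate of this flow a *$(\tau,\ell)$-block*.

*Proof.* Put $s=\tau/(3N)$ and $k=\lceil s^{-1/2}\rceil$, so that $1\le k^2s\le4$. Divide $[0,\tau]$ into $N$ stages of length $3s$. In stage $j$ choose an index $j^*\ne j$ and set
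$$v=\frac\ell\tau\,\zeta(t)\sin(2\pi kx_{j^*})\,e_j .$$
Here $0\le\zeta\le1$ is smooth, vanishes near the ends of the stage, and equals $1$ on its middle third.

Let $G_t$ be the heat kernel of $\mathbb T$. A Fourier expansion in $x_j$ gives the kernel of stage $j$:
$$K_j(x,x')=\sum_{n\in\mathbb Z}e^{2\pi in(x_j-x_j')-12\pi^2n^2s}\,F_n(x_{j^*},x_{j^*}')\prod_{l\ne j,j^*}G_{3s}(x_l-x_l').$$
Here $F_n$ is the kernel, over the stage, of the equation
$$f_t=f_{yy}-2\pi in(\ell/\tau)\zeta(t)\sin(2\pi ky)f .$$
The potential is imaginary. By the Feynman–Kac formula, the kernel of this equation over any time interval is dominated by the heat kernel. In particular $|F_n|\le G_{3s}$, and $F_0=G_{3s}$.

Let $n\ne0$. On the middle third, substitute $z=2\pi ky$ and multiply time by $(2\pi k)^2$. The evolution becomes $e^{-tH_\xi}$ with $t\ge1$ and
$$|\xi|=\frac{|n|\ell}{2\pi k^2\tau}\ge c|n|\ell .$$
By Lemma 4, its $L^2$ operator norm is at most $\eta_n:=Ce^{-c(|n|\ell)^{2/5}}$. Using domination on the two outer thirds, we get
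$$|F_n|\le\|G_s\|_2^2\,\eta_n\le Cs^{-1/2}\eta_n .$$
The formula for the periodized Gaussian gives $\sqrt{G_{3s}}\le Cs^{1/4}G_{6s}$. The geometric mean of our two bounds on $F_n$ is therefore
$$|F_n(y,y')|\le C\eta_n^{1/2}\,G_{6s}(y-y').$$
Comparison with an integral gives $\sum_{n\ne0}\eta_n^{1/2}\le C/\ell$. Hence
$$K_j(x,x')=\Gamma_j(x-x')+R_j(x,x'),\qquad |R_j(x,x')|\le\frac{C_0}\ell\,\tilde\Gamma_j(x-x'),$$
where $\Gamma_j$ and $\tilde\Gamma_j$ are probability densities on $\mathbb T^N$ that do not depend on the $j$-th coordinate.

A convolution of $N$ such densities, one for each $j$, depends on no coordinate, so it equals $1$. Expanding the composition of $K_1,\dots,K_N$ proves the claim. ∎

Fix $\ell_0=\ell_0(N)\ge2$ with $(1+C_0/\ell_0)^N\le5/4$.

## 4. Global existence

We adapt a supersolution from the theory of $u_t=\Delta u+u^p$; see [RS]. For $u_0\ne0$ put
$$\theta_0=|u_0|^\sigma+\int|u_0|^\sigma,\qquad h(t)=(S_{0,t}\theta_0)^{1/\sigma},\qquad\varepsilon_0=\frac{\alpha}{16\,p\,10^{p-1}} .$$
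Since $\|\theta_0\|_{q/\sigma}\le2\|u_0\|_q^\sigma$, (2) gives
$$\|h(t)\|_\infty\le2\|S_{0,t}\|_{1\to\infty}^{1/q}\,\|u_0\|_q.\tag{6}$$

**Proposition 6.** *Suppose that*
$$t\|h(t)\|_\infty^{p-1}\le\varepsilon_0\ \text{ on }(0,T],\qquad \lim_{t\to0}t\|h(t)\|_\infty^{p-1}=0.\tag{H1}$$
*Then (1) has an $L^q$-solution on $[0,T]$ with $|u|\le2h$. Suppose also that*
$$\|S_{jT,(j+1)T}-\Pi\|_{1\to\infty}\le\tfrac14\qquad(j=1,2,\dots).\tag{H2}$$
*Then $u$ is global, and $\|u(t)-\bar u\|_\infty\le32\|h(T)\|_\infty2^{-t/T}$ for $t\ge T$.*

*Proof.* By (H1), $h(s)^p\le(\varepsilon_0/s)^{1-\alpha}h(s)^\sigma$ and $h(t)^{\sigma-1}\le(\varepsilon_0/t)^\alpha$. Moreover $S_{s,t}h(s)^\sigma=h(t)^\sigma$, and $\int h(s)^\sigma=\int\theta_0\le2h(t)^\sigma$ pointwise. Hence
$$\int_0^t\Big(S_{s,t}h(s)^p+\int h(s)^p\Big)ds\le\frac3\alpha\varepsilon_0^{1-\alpha}t^\alpha h(t)^\sigma\le\frac{3\varepsilon_0}\alpha h(t).$$
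Jensen's inequality gives $|S_{0,t}u_0|\le h(t)$. Since $3p2^p\varepsilon_0\le\alpha$, the right side of (3) maps $\{|u|\le2h\}$ into itself, and it is a $\frac12$-contraction for the norm $\|u/h\|_{L^\infty_{t,x}}$.

The fixed point satisfies $\|u(t)\|_p^p\le Ct^{\alpha-1}$, so it is a weak solution. Since $h^q\in C([0,T];L^1)$, the functions $|u(t)|^q$ are uniformly integrable. Therefore $u\in C([0,T];L^q)$, and $u$ is an $L^q$-solution.

Now assume (H2). Put $B=2\|h(T)\|_\infty$ and $z=u-\bar u$, so that $\|z(T)\|_\infty\le2B$. As long as $\|z\|_\infty\le4B$, (4) with $\tilde u=\bar u$ gives
$$\|\mathcal N(u)\|_\infty\le2p(5B)^{p-1}\|z\|_\infty\le\frac{\|z\|_\infty}{8T}.$$
Suppose $\|z(jT)\|_\infty\le2B$. By Gronwall's inequality, $\|z\|_\infty\le2\|z(jT)\|_\infty$ on $[jT,(j+1)T]$. Duhamel's formula and (H2) then give
$$\|z((j+1)T)\|_\infty\le\big(\tfrac14+\tfrac14\big)\|z(jT)\|_\infty .$$
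Induction on $j$ finishes the proof. ∎

### Proof of Theorem 1(a)

*Case $\beta\le2$.* Split $\theta_0$ into a bounded function and a function that is small in $L^{q/\sigma}$. Since $t^{1-\beta/2}\le1$ for $t\le1$, (2) gives
$$t\|h(t)\|_\infty^{p-1}\to0\quad\text{as }t\to0,\ \text{ uniformly over all flows}.\tag{7}$$
So (H1) holds for some $T\le1$ independent of $v$. Placing a $(T,\ell_0)$-block on each interval $[jT,(j+1)T]$ gives a smooth bounded flow that satisfies (H2).

More generally, let $\tau_*$ be the dissipation time of a flow, that is, the infimum of those $t$ for which $\sup_s\|S_{s,s+t}-\Pi\|_{2\to2}\le\frac12$. Splitting $[s,s+T]$ into thirds and using (2),
$$\|S_{s,s+T}-\Pi\|_{1\to\infty}\le CT^{-N/2}\,2^{-\lfloor T/(6\tau_*)\rfloor}.$$
Thus (H2) holds whenever $\tau_*$ is small enough.

*Case $2<\beta<r'$.* Choose $\nu$ with $1/r'<\nu<1/\beta$. Let $T\le1$ and $t_j=2^{-j}T$. For $j\ge1$ place a $(t_j,t_j^\nu)$-block on $[t_j,2t_j]$. After time $T$, repeat a $(T,\ell_0)$-block, so that (H2) holds.

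On $(0,T]$ we have $\|v(t)\|_\infty\le2t^{\nu-1}$. This lies in $L^r$ because $\nu>1/r'$.

For $t\le T$ choose $j\ge1$ with $2t_j\le t<4t_j$. Then
$$\|S_{0,t}\|_{1\to\infty}\le\|S_{t_j,2t_j}\|_{1\to\infty}\le Ct^{-\nu N}.$$
By (6), $t\|h(t)\|_\infty^{p-1}\le C\|u_0\|_q^{p-1}t^{1-\nu\beta}$, with $C$ independent of $T$. Since $\nu\beta<1$, (H1) holds for small $T$. ∎

### Proof of Theorem 2(a)

Let $A\ge\ell_0$, $T=\ell_0/A$ and $t_j=2^{-j}T$. For each $j\ge1$ with $t_j\ge A^{-2}$, place a $(t_j,At_j)$-block on $[t_j,2t_j]$. Let the flow vanish before these intervals, and repeat a $(T,\ell_0)$-block after time $T$. This defines a smooth flow $v_A$ with $\|v_A\|_\infty\le A$ that satisfies (H2).

Use (2) for $t\le4A^{-2}$, and the block with $2t_j\le t<4t_j$ for larger $t$. This gives
$$\|S_{0,t}\|_{1\to\infty}\le C\max\{\sqrt t,At\}^{-N}\qquad(0<t\le T).$$
The function $t\max\{\sqrt t,At\}^{-\beta}$ is nondecreasing up to $t=A^{-2}$ and monotone afterwards. By (6), for $t\le T$,
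$$t\|h(t)\|_\infty^{p-1}\le C\|u_0\|_q^{p-1}\max\{A^{\beta-2},A^{-1}\}=C\|u_0\|_q^{p-1}A^{-\gamma}.$$
Together with (7), this proves (H1) when $c$ is small. Finally $\|h(T)\|_\infty\le C\|u_0\|_q$, so Proposition 6 gives the stated decay. ∎

## 5. Nonexistence: proof of Theorem 1(b)

In the remaining cases $\beta>2$ and $r\ge\beta'$, so it suffices to treat $r=\beta'$. Note that $1<\beta'<2\le N$. Put
$$\psi(x)=|x|^{-N/q}\Big(\log\frac1{|x|}\Big)^{-N/(q\beta')}\mathbf 1_{\{|x|<1/4\}},\qquad u_0=\psi-\int\psi .$$
Then $u_0\in L^q$, because $N/\beta'>1$.

Suppose $u$ is a weak solution for some flow $v$. Put
$$X(t)=\int_0^t\|v(s)\|_\infty ds,\qquad U=u+\int\psi+\int_0^t\!\!\int|u|^p .$$
Then $U_t+v\cdot\nabla U-\Delta U=|u|^p$ and $U(0)=\psi$, so $U\ge0$ by Duhamel's formula. For small times $U-u$ is bounded. Hence $|u|^p\ge2^{1-p}U^p-C_u$, where $C_u$ denotes a constant depending on $u$.

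We use Kaplan's method [K] with an expanding test function. Let $\chi\ge0$ be smooth, radial and nonincreasing, equal to $1$ on $B_1$, supported in $\overline{B_2}$, and such that $\Delta\chi\ge-C\chi$. The last property holds if $\chi=e^{-1/(2-|x|)}$ just inside $\partial B_2$.

Fix a small $t>0$ and put $\rho=\max\{\sqrt t,X(t)\}<1/8$. For $0\le s\le t$ define
$$\phi(s,x)=\chi\Big(\frac x{\rho+X(s)}\Big),\qquad y(s)=\rho^{-N}\int U\phi\,dx .$$
On the support of $\nabla\phi$ we have $|x|\ge\rho+X(s)$, so $\phi_s\ge\|v(s)\|_\infty|\nabla\phi|$. Therefore
$$\phi_s+v\cdot\nabla\phi+\Delta\phi\ge-C\rho^{-2}\phi\ge-C\phi/t .$$
Since $\int\phi\le C\rho^N$, Hölder's inequality gives
$$y'\ge cy^p-Cy/t-C_u\qquad\text{on }(0,t).$$

Suppose $y(0)^{p-1}\ge C_*/t$, with $C_*$ large and $t$ small. Then $y'\ge\frac c2y^p$, and $y$ blows up before time $t$. This is impossible because $U\in C([0,t];L^1)$. So $y(0)^{p-1}\le C_*/t$ for all small $t$.

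On the other hand, $y(0)\ge c\rho^{-N/q}(\log\frac1\rho)^{-N/(q\beta')}$, and $\log\frac1\rho\le\log\frac1t$. Combining these inequalities,
$$\max\{\sqrt t,X(t)\}\ge c\,t^{1/\beta}\Big(\log\frac1t\Big)^{-1/\beta'} .$$
As $\beta>2$, the right side exceeds $\sqrt t$ for small $t$. Thus
$$\Big(\frac{X(t)}t\Big)^{\beta'}\ge\frac c{t\log(1/t)},$$
which is not integrable at $0$. By Hardy's inequality, $v\notin L^{\beta'}(0,1;L^\infty)$. ∎

## 6. Blow-up for every flow of a given speed

In this section $u_0$ is smooth with mean zero, and $\|v\|_\infty\le A$ with $A\ge1$. On compact subintervals of its lifespan, $u$ is bounded and belongs to $H^1_tL^2_x\cap L^2_tH^2_x$. This justifies the identities below.

### 6.1. Concentrated data

Put
$$I=\int u^2,\quad D=\int|\nabla u|^2,\quad W=\int|u|^pu,\quad Z=\int u_t^2,\quad E=\frac D2-\frac W{p+1}.$$
Since $\int u=\int u_t=0$, testing (1) with $u$ and with $u_t$ gives
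$$I'=(p-1)D-2(p+1)E=\frac{2(p-1)}{p+1}W-4E,\qquad E'\le-Z+A\sqrt{ZD}.\tag{8}$$
Also $(I')^2\le4IZ$. The next lemma is a version of Levine's concavity method [L].

**Lemma 7.** *There are $C_1$ and $C$, depending only on $p$, such that if $u$ is global then, for all $t\ge0$,*
$$-E\le C_1A^2I,\qquad (A^2I+|E|)(t)\le Ce^{CA^2t}(A^2I+|E|)(0).$$

*Proof.* Let $Q=-E/I$. Wherever $Q\ge C_1A^2$, (8) gives $I'\ge2(p+1)QI$ and $I'\ge(p-1)D$. Since $Z\ge(I')^2/(4I)$, it follows that
$$A^2D\le\delta^2Z,\qquad\text{where }\ \delta^2=\frac2{(p^2-1)C_1}.$$
Choose $C_1$ so large that $\kappa=(1-\delta)\frac{p+1}2-1$ is positive. Then $-E'\ge(1-\delta)Z$, and
$$Q'\ge\frac{I'}I\Big((1-\delta)\frac{I'}{4I}-Q\Big)\ge2(p+1)\kappa\,Q^2 .$$
So once $Q>C_1A^2$, both $I$ and $Q$ increase, and $Q$ blows up in finite time. This proves the first claim.

Next let $F=E+(C_1+1)A^2I$. By the first claim, $F$ is comparable to $A^2I+|E|$. By (8), $D\le C(|I'|+|E|)$, and therefore
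$$F'\le-\tfrac12Z+CA^2\sqrt{IZ}+CA^2|E|\le CA^2F .$$
Gronwall's inequality finishes the proof. ∎

**Proof of Theorem 2(b) for $\beta\ge1$.** Choose $\eta\in C_c^\infty(B_{1/2})$ with $\int\eta=0$ and $\int|\eta|^p\eta>0$. Let $u_0(x)=KA^{2/(p-1)}\eta(Ax)$. Then
$$-E(0)/I(0)=A^2(c_\eta K^{p-1}-C_\eta),\qquad c_\eta>0.$$
For a fixed large $K$ this exceeds $C_1A^2$, so $u$ is not global. Finally, $\|u_0\|_q^{p-1}=CA^{2-\beta}$. ∎

### 6.2. A weighted growth bound

For $\beta<1$ we need data of height only $A^{1/(p-1)}$. Their blow-up takes a time of order $1/A$, much longer than the time scale $A^{-2}$ of Lemma 7. We will show that the mass of a solution that does not blow up cannot spread much faster than speed $A$. The key is the following estimate, which is linear although the equation is not.

**Lemma 8.** *There are $c_0\in(0,1)$ and $C$, depending only on $p$, with the following property. Let $\omega>0$, and let $U\ge0$ be a bounded solution in $H^1_tL^2_x\cap L^2_tH^2_x$ of*
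$$U_t+v\cdot\nabla U-\Delta U=|U-m|^p-m^p\tag{9}$$
*on $[s,s+1/\omega]\times\mathbb T^N$. Here $m=m(t)>0$ is $C^1$ and $m'\ge-m^p$. Let $\phi=\phi(x)>0$ be Lipschitz, and assume*
$$|v|^2\le\omega,\qquad|\nabla\log\phi|^2\le\omega,\qquad m^{p-1}\le\omega .$$
*Put $Y_\omega(t)=\int\big(U^2+\omega^{-1}|\nabla U|^2+\omega^{-1}U^{p+1}\big)\phi\,dx$. Then*
$$\sup_{s\le t\le s+c_0/\omega}\int U^2\phi\,dx+\omega\int_s^{s+c_0/\omega}Y_\omega\,dt\le CY_\omega(s).$$

*Proof.* By parabolic rescaling we may take $s=0$ and $\omega=1$; the size of the torus plays no role. If $Y_1(0)=0$ then $U=0$. Otherwise multiply $\phi$ by a constant so that $Y_1(0)=1$.

Put $d\mu=\phi\,dx$ and $L=\phi^{-1}\nabla\cdot(\phi\nabla\,\cdot\,)$. Then
$$U_t=LU+U^p+b\cdot\nabla U+g,\qquad|b|\le2,\qquad g=|U-m|^p-m^p-U^p .$$
For $U\ge0$ and $0\le m\le1$, the mean value theorem gives
$$|g|\le CU\ \text{ if }p\le2,\qquad |g|+|\partial_mg|\le C(U+U^{p-1})\ \text{ if }p>2.\tag{10}$$
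Also $\int_0^1|m'|\le3$, because $m'\ge-1$ and $0<m\le1$.

In this proof $I,D,W,Z,E$ are defined as in §6.1, but for $U$ and the measure $\mu$. Put
$$J(t)=\int_0^tZ,\qquad R(t)=J(t)+\sup_{[0,t]}E_+ .$$

*Step 1: basic inequalities.* By Cauchy–Schwarz,
$$I(t)\le2+2tJ(t).\tag{11}$$
Let $\vartheta=(p+3)/4>1$. Then
$$W-D=-2\vartheta E+\frac{p-1}4D+\frac{p-1}{2(p+1)}W .$$
By (10), $\int(2|\nabla U|+|g|)U\,d\mu\le\varepsilon(D+W)+C_\varepsilon I$ for every $\varepsilon>0$. Testing the equation with $(U-H)_+$ therefore gives, at almost every time and for all $H\ge0$,
$$\int U_t(U-H)_+\,d\mu\ge-2\vartheta E+c(D+W)-CI-H\int U^p\,d\mu.\tag{12}$$
For $H=0$ the left side is $I'/2$. Integrating in time and using (11),
$$\int_0^t(D+W)\le C\big(1+tR(t)\big).\tag{13}$$

*Step 2: the work done by $g$.* We claim that for $\varepsilon>0$ and $t\le1$,
$$\Big|\int_0^t\!\!\int gU_t\,d\mu\,dt'\Big|\le\varepsilon R(t)+C_\varepsilon\big(1+tR(t)\big).\tag{14}$$
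For $p\le2$ this follows from (10), (11) and Cauchy–Schwarz.

Let $p>2$. Fix $t$, write $R=R(t)$, and put $M=\sup_{[0,t]}\int U^pd\mu$, which is finite. Let $G(m,U)=\int_0^Ug(m,\xi)\,d\xi$. Then $gU_t=\partial_t[G(m,U)]-m'\partial_mG$, and $|G|+|\partial_mG|\le C(U^2+U^p)$ by (10). So the left side of (14) is at most $C(M+\sup_{[0,t]}I)$.

It remains to estimate $M$. We use a level-set form of the interpolation arguments of [CL, Q]. For $H>0$, the left side of (12) is at most $(ZH^{1-p}W)^{1/2}$. Hence, almost everywhere on $(0,t)$,
$$W\le C\big(1+R+HM+H^{1-p}Z\big).$$

Fix $t'\le t$ and $\Lambda\ge1$, and put $\tau=\Lambda^{1-p}$. There is a time $t''\ge0$ in $[t'-\tau,t']$ with
$$W(t'')\le C(1+R+M)\,\tau^{-1/p}.$$
Indeed, if $t'\le\tau$ take $t''=0$. Otherwise take a time at which $Z\le R/\tau$, and choose $H=\tau^{-1/p}$. It follows that
$$\Lambda^2\mu\{U(t')>2\Lambda\}\le\int(U(t')-\Lambda)_+^2\,d\mu\le2\Lambda^{1-p}W(t'')+2\tau R .$$
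Thus $\mu\{U(t')>2\Lambda\}\le C(1+R+M)\Lambda^{-p-1/p}$. Summing over dyadic levels above $\Lambda$ and taking the supremum over $t'$,
$$M\le(2\Lambda)^{p-2}\sup_{[0,t]}I+C(1+R+M)\Lambda^{-1/p}.$$
Take $\Lambda$ large, absorb the term containing $M$, and use (11). This proves (14).

*Step 3: concavity.* Testing the equation with $U_t$ gives
$$E'=-Z+\int(b\cdot\nabla U+g)U_t\,d\mu .$$
By (13) and (14), $E+J\le2\varepsilon R+C_\varepsilon(1+tR)$. Fix $\varepsilon\le1/6$ with $\vartheta(1-3\varepsilon)>1$. On a time interval whose length depends only on $p$, we then have $E+J\le3\varepsilon R+C$. This gives first $\sup E_+\le C$, and then
$$E\le C-(1-3\varepsilon)J .$$

Insert this bound and (11) into (12) with $H=0$. We obtain positive constants $\kappa$, $C_*$ and $t_*\le1$, depending only on $p$, such that
$$I'\ge4(1+\kappa)J\qquad\text{for almost every }t\le t_*\text{ with }J(t)\ge C_* .$$
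Suppose $J(t)\ge C_*$ at some $t\le t_*/2$. On $(t,t_*]$, the function $Q=J/I$ is finite and satisfies
$$Q'\ge\frac{I'}I\Big(\frac{I'}{4I}-Q\Big)\ge4\kappa Q^2 .$$
This forces $J(t)\le I(t)/(2\kappa t_*)$.

In all cases, therefore, $J\le C(1+I)\le C(1+tJ)$ on $[0,t_*/2]$. For small $c_0$ we conclude that $J(c_0)\le C$, and so $R(c_0)\le C$. The lemma follows from (11) and (13). ∎

### 6.3. Proof of Theorem 2(b) for $\beta<1$

Fix $\delta\in(0,1/16]$ with $(4\delta)^{1-p}2^{-p}\ge3$. Put $\Sigma_0=\{|x_1|\le\delta\}$ and $\Sigma=\{|x_1|\le2\delta\}$. Fix a smooth $\eta\ge0$ supported in $\Sigma_0$ with $\int\eta=1$. Let
$$u_0=m_0(\eta-1),\qquad m_0^{p-1}=KA .$$
The constant $K\ge1$ will be chosen in terms of $N$ and $p$, so that $\|u_0\|_\infty^{p-1}\le CA$. We take $A$ large depending on $K$; in particular $A\ge K\log A\ge K$. The constants $C$ below do not depend on $K$, $A$ or $v$.

Suppose that $u$ is global for some flow with $\|v\|_\infty\le A$.

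*Step 1: subtracting the background.* Let $\lambda(t)=\int|u|^p$, and solve
$$m'=\lambda-m^p,\qquad m(0)=m_0 .$$
Then $m$ is global and positive. The function $U=u+m$ solves (9), with $U(0)=m_0\eta$ and $\int U=m$. The right side of (9) is locally Lipschitz in $U$ and vanishes at $U=0$, so $U\ge0$.

If $\int_{\Sigma^c}U\le m/4$, then $\int_\Sigma u\ge(\frac34-4\delta)m\ge m/2$. By Hölder's inequality and the choice of $\delta$,
$$\int_{\Sigma^c}U\le\frac m4\quad\Longrightarrow\quad\lambda\ge3m^p.\tag{15}$$
This applies at $t=0$. Let $t_1>0$ be the supremum of the times up to which $\lambda\ge2m^p$. Before $t_1$ we have $m'\ge m^p$. Therefore
$$t_1\le\frac1{(p-1)KA}\le1,\qquad m(t)^{p-1}\le\frac1{(p-1)(t_1-t)}\quad(t<t_1).\tag{16}$$
Moreover $m(t_1)\ge m_0$ and $\lambda(t_1)=2m(t_1)^p$. To contradict (15), it suffices to show that $\int_{\Sigma^c}U(t_1)\le m_0/4$.

*Step 2: a crude bound for $m$ slightly beyond $t_1$.* Initially $A^2I+|E|\le A^C\le e^{CA/K}$, in the notation of §6.1. By Lemma 7, (8) and (16),
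$$I(t)+|E(t)|+\Big|\int_0^tW\Big|\le e^{CA/K}\qquad(t\le t_1+A^{-2}).$$
Since $u\ge-m$, we have $\int|u|^{p+1}\le W+2m^{p-1}I$. Young's inequality gives
$$mm'=m\lambda-m^{p+1}\le\frac p{p+1}\big(W+2m^{p-1}I-m^{p+1}\big)\le\frac p{p+1}W+CI^{(p+1)/2}.$$
Integrating, we find a number $\Omega=e^{CA/K}\ge A^2$ such that $m^{p-1}\le\Omega$ on $[0,t_1+A^{-2}]$.

*Step 3: the mass stays in $\Sigma$.* For $t<t_1$ put
$$\omega(t)=\min\Big\{\Omega,\ A^2+\frac{2p}{(p-1)(t_1-t)}\Big\}.$$
This function is nondecreasing and at least $A^2$. We also have $m^{p-1}\le\omega(t)$ on $[t,t+1/\omega(t)]$. If $\omega(t)=\Omega$, this is Step 2. Otherwise $1/\omega(t)\le(t_1-t)/2$, and (16) applies. Furthermore,
$$\int_0^{t_1}\omega\,dt\le A^2t_1+C(1+\log\Omega)\le CA/K .$$

We apply Lemma 8 repeatedly with the weight $\phi=e^{A\operatorname{dist}(x,\Sigma_0)}$. Start at $s_0=0$. Given $s_k<t_1$, put $\omega_k=\omega(s_k)$. The integral bound in Lemma 8 provides a time $s_{k+1}$ with
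$$\frac{c_0}{2\omega_k}\le s_{k+1}-s_k\le\frac{c_0}{\omega_k},\qquad Y_{\omega_k}(s_{k+1})\le CY_{\omega_k}(s_k).$$
Stop at the first $n$ with $s_{n+1}\ge t_1$. Each step with $k<n$ contributes at least $c_0/2$ to $\int_0^{t_1}\omega$, so $n\le CA/K$.

The quantity $Y_\omega$ is nonincreasing in $\omega$. Also $Y_{A^2}(0)\le Cm_0^2$, because $\phi=1$ on $\Sigma_0$ and $m_0^{p-1}\le A^2$. Using the supremum bound of Lemma 8 in the last step, we obtain
$$e^{\delta A}\int_{\Sigma^c}U(t_1)^2\le\int U(t_1)^2\phi\le C^{n+2}m_0^2\le e^{CA/K}m_0^2 .$$
Choose $K\ge2C/\delta$, and then $A$ large. This gives
$$\int_{\Sigma^c}U(t_1)\le e^{-\delta A/4}m_0\le m_0/4,$$
which is the required contradiction. Theorem 2 is proved. ∎

## 7. Shear flows: proof of Theorem 3

Let $S^A_t$ be the linear semigroup of the flow $AV(y)e_1$. It commutes with $P$.

*Step 1: the linear limit.* We show that
$$\|S^A_t(1-P)\|_{1\to\infty}\to0\quad\text{as }A\to\infty,\ \text{ for each }t>0.\tag{17}$$
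The argument follows [CKRZ, Wei]. By (2) and Wei's theorem, it suffices to prove that $\Psi(-\Delta+AV\partial_1)\to\infty$ on $\ker P\subset L^2$.

If this fails, there are $A_k\to\infty$, real numbers $\mu_k$ and unit vectors $f_k\in\ker P$ such that $(-\Delta+A_k(V\partial_1-i\mu_k))f_k$ is bounded in $L^2$. Pairing with $f_k$ shows that $f_k$ is bounded in $H^1$, and then that $\mu_k$ is bounded. A subsequential limit $f\in\ker P$ satisfies $\|f\|_2=1$ and $V\partial_1f=i\mu f$.

The Fourier coefficients of $f$ in $x_1$ then satisfy $(2\pi nV-\mu)\hat f_n=0$. The level sets of $V$ are null, so $\hat f_n=0$ for $n\ne0$. Hence $f=0$, a contradiction.

*Step 2: the nonlinear limit.* By uniqueness, $w$ does not depend on $x_1$. So it solves (1) with the shear flow for every $A$, and
$$u^A(t)-w(t)=S^A_t(1-P)u_0+\int_0^tS^A_{t-s}\big(\mathcal N(u^A)-\mathcal N(w)\big)(s)\,ds.\tag{18}$$
By (7) and Proposition 6, there is $T\in(0,1]$, independent of $A$, such that both $u=u^A$ and $u=w$ exist on $[0,T]$ and satisfy
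$$\|u(t)\|_\infty^{p-1}\le2^{p-1}\varepsilon_0/t,\qquad\|\mathcal N(u(t))\|_1\le Ct^{\alpha-1}.$$
Along any sequence $A\to\infty$, put $d(t)=\limsup\|u^A(t)-w(t)\|_1$. By (4), (17), (18) and Fatou's lemma, $d$ satisfies the hypotheses of (5). Hence $d=0$.

By interpolation, $u^A(t)\to w(t)$ in $L^N$ for each $t\in(0,T]$. In (18), use the $L^1\to L^\infty$ bound of (2) for $s<t/2$, and $\|S^A_{t-s}\|_{N\to\infty}\le C(t-s)^{-1/2}$ for $s>t/2$. Dominated convergence gives $\|u^A(t)-w(t)\|_\infty\to0$. Continuous dependence in $L^\infty$ is uniform in the flow, so the first assertion of the theorem follows.

*Step 3: uniform stability of the constant.* Let $\kappa=p|\bar u|^{p-1}\operatorname{sgn}\bar u<4\pi^2$ and $z=u^A-\bar u$. Then $\mathcal N(u^A)=\kappa z+\mathcal R(z)$, where $\mathcal R(z)$ has mean zero and $\|\mathcal R(z)\|_\infty=o(\|z\|_\infty)$ as $\|z\|_\infty\to0$.

For mean-zero $f$, Poincaré's inequality and (2) give $\|S^A_tf\|_\infty\le Ce^{-4\pi^2t}\|f\|_\infty$. With $a=4\pi^2-\kappa>0$, we obtain
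$$\|z(t)\|_\infty\le Ce^{-a(t-t_0)}\|z(t_0)\|_\infty+C\int_{t_0}^te^{-a(t-s)}\|\mathcal R(z(s))\|_\infty\,ds .$$
By Gronwall's inequality there is $\delta_0>0$, independent of $A$, such that $\|z(t_0)\|_\infty\le\delta_0$ implies global existence and exponential decay. Choose $t_0$ with $\|w(t_0)-\bar u\|_\infty<\delta_0$ and apply Step 2. ∎

Finally, suppose $\|Pu_0\|_q$ is small. Then $|\bar u|$ is small. For $v=0$, condition (H2) holds with some $T=T(N)$, and (H1) holds for the datum $Pu_0$ by (2), (6) and (7). By Proposition 6, $w$ is global and converges uniformly to $\bar u$, as claimed after Theorem 3.
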